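\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usetikzlibrary{arrows,automata}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ExThR}{\mathit{ExTh}(\R)}

\title{A Short Proof that Minimising Probabilistic Automata is NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We revisit the theorem of Kiefer and Wachter that state minimisation of
probabilistic automata is NP-hard.
Their proof passes from 3SAT to a problem on nested polytopes, and from there
to automata.
We give a single direct reduction from vertex cover, whose correctness follows
from one pumping argument and one averaging argument.
It shows that the problem is NP-hard already for acyclic automata over two
letters with all probabilities in $\{0,\frac12,1\}$.
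We also include short proofs of the two accompanying results: NP-hardness of
the polytope problem, and membership of the minimisation problem in PSPACE.
\end{abstract}

\section{Introduction} \label{sec-intro}

A probabilistic automaton (PA), as studied by Rabin~\cite{Rabin} and
Paz~\cite{Paz}, assigns an acceptance probability to every word.
The \emph{PA minimisation problem} is to decide whether the same assignment can
be achieved with a prescribed number of states.
If arbitrary real weights are allowed in place of probabilities, linear algebra
solves this problem in polynomial time~\cite{Schutzenberger}.
For PAs, Mateus, Qiu and Li~\cite{MQL} established decidability.
Kiefer and Wachter~\cite{KW} then proved that the problem is NP-hard, and
placed it in PSPACE.
(Their paper also contains a numerically stable algorithm for weighted
automata. That part is independent, and we do not treat it.)

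The hardness proof in~\cite{KW} has two stages.
The first encodes 3SAT, with gadgets for variables and for clauses, in the
\emph{hypercube problem}: enclose given points in a polytope that has few
vertices and stays inside the unit hypercube.
The second encodes the hypercube problem in a PA, using a letter for each
nonzero point and for each coordinate, and recovers a polytope from any
equivalent PA.

Later work suggests another route, through nonnegative matrix factorisation.
Chistikov et al.~\cite{CKMSW16,CKMSW17} related such factorisations to small
labelled Markov chains, and Vavasis~\cite{Vavasis} had shown that the
nonnegative rank is NP-hard to compute.
The shortest proof of the latter fact that we know is Shitov's~\cite{Shitov}.
It reduces clique cover to a problem on partially specified matrices and then
eliminates the unspecified entries by gadgets.
A translation from matrices to automata is still needed after that.

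In Section~\ref{sub-hardness} we prove NP-hardness with no intermediate
problem and no geometry.
The only result we import is the NP-hardness of vertex cover~\cite{Karp}.
We represent each edge of a graph by three words with a common prefix, each of
probability~$\frac12$.
As $3\cdot\frac12>1$, some state reached by the prefix must accept two of the
three suffixes.
Such a state names an endpoint of the edge, and one long word ensures that it
is an additional state.
Two letters suffice for this, whereas the alphabet in~\cite{KW} grows with the
input.
We have not found the two-letter statement in the literature.

Two ingredients have clear precedents.
Vertex cover is a familiar source of hardness for minimising other kinds of
automata~\cite{JR,BM,Schewe}.
In particular, Schewe's reduction for deterministic B\"uchi
automata~\cite{Schewe} also spends one additional state on each vertex of the
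cover.
Moreover, each of our edges can be realised in two ways as an even mixture of
a compulsory and an optional state.
This is the idea of the variable gadget in~\cite{KW}, where the centre of a
square lies on both diagonals.
Here the edges share their optional states, so no second gadget is required.

For completeness, Section~\ref{sub-PSPACE} derives the PSPACE bound.
That part of~\cite{KW} is already short, and we follow its strategy.

\section{Preliminaries} \label{sec-prelim}

We adopt the model of~\cite{KW}.
Call a row vector \emph{stochastic} when its entries are nonnegative and sum to
at most~$1$, and use the same word for a matrix consisting of such rows.
A \emph{PA} $\A=(S,\Sigma,M,\alpha,\eta)$ has a finite set~$S$ of states, a
finite alphabet~$\Sigma$, a stochastic matrix $M(a)\in\R^{S\times S}$ for each
$a\in\Sigma$, a stochastic initial vector $\alpha\in\R^S$, and a final column
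vector $\eta\in[0,1]^S$.
For a word $x=a_1\cdots a_r$ put $M(x):=M(a_1)\cdots M(a_r)$; the empty word is
denoted by~$\varepsilon$.
The \emph{language} of~$\A$ is the function $L_\A(x):=\alpha M(x)\eta$.
PAs with the same language are \emph{equivalent}.

For $q\in S$ put $L_q(y):=(M(y)\eta)[q]\in[0,1]$.
For all words $x,y$ the vector $\alpha M(x)$ is stochastic, and
\begin{equation} \label{eq-split}
 L_\A(xy)=\sum_{q\in S}(\alpha M(x))[q]\cdot L_q(y)\,.
\end{equation}
We say that $x$ \emph{reaches}~$q$ if $(\alpha M(x))[q]>0$, and that $q$
\emph{accepts}~$y$ if $L_q(y)>0$.
By~\eqref{eq-split},
\begin{equation} \label{eq-glue}
 \text{if $x$ reaches $q$ and $q$ accepts $y$, then $L_\A(xy)>0$.}
\end{equation}
An \emph{accepting path} for $a_1\cdots a_r$ is a sequence of states
$q_0,\ldots,q_r$ such that $\alpha[q_0]$, $\eta[q_r]$ and all
$M(a_i)[q_{i-1},q_i]$ are positive.
A word~$x$ has such a path exactly when $L_\A(x)>0$.

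\section{The Complexity of PA Minimisation} \label{sec-complexity}

An instance of the \emph{PA minimisation problem} consists of a PA~$\A$ with
rational entries, written in binary, and a number $n'\in\N$.
The question is whether some PA with $n'$ states, whose entries may be real, is
equivalent to~$\A$.
Unreachable states can always be added, so we may equally ask for at most $n'$
states.

\subsection{NP-Hardness} \label{sub-hardness}

\begin{theorem} \label{thm-hardness}
PA minimisation is NP-hard, even for acyclic PAs over a two-letter alphabet
whose entries all lie in $\{0,\frac12,1\}$.
\end{theorem}

Let $G$ be a graph with vertex set $V=\{1,\ldots,n\}$ and edges
$E_0,\ldots,E_{m-1}$, each a two-element subset of~$V$.
A \emph{vertex cover} is a set $C\subseteq V$ that meets every edge.
Given $G$ and~$k$, it is NP-hard to decide whether there is a vertex cover of
size at most~$k$~\cite{Karp}.
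Over the alphabet $\{a,b\}$ define
\[
 K:=\{a^mba^n\}\ \cup\
 \{a^ib,\ a^iba^u,\ a^iba^v \mid 0\le i<m,\ E_i=\{u,v\}\}\,.
\]
Let $L_G$ be the function with value~$\frac12$ on~$K$ and value~$0$ on all
other words.

\begin{proposition} \label{prop-cover}
The graph~$G$ has a vertex cover of size at most~$k$ if and only if $L_G$ is
the language of a PA with at most $m+n+2+k$ states.
\end{proposition}

\begin{proof}
Given a vertex cover~$C$, build a PA~$\A_C$ with $m+n+2+|C|$ states as follows
(see Figure~\ref{fig-example}).
Start with the path
\begin{equation} \label{eq-path}
 s_0\xrightarrow{a}\cdots\xrightarrow{a}s_m\xrightarrow{b}
 t_n\xrightarrow{a}\cdots\xrightarrow{a}t_0\,.
\end{equation}
For each $v\in C$ add a state~$c_v$ and a transition
$c_v\xrightarrow{a}t_{v-1}$.
Write each edge as $E_i=\{u,v\}$ with $v\in C$, and add transitions
$s_i\xrightarrow{b}t_u$ and $s_i\xrightarrow{b}c_v$.
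Every $a$-transition has probability~$1$, and every $b$-transition has
probability~$\frac12$.
Let $\alpha$ be~$1$ at~$s_0$, let $\eta$ be~$1$ at~$t_0$ and at each~$c_v$, and
let all remaining entries be~$0$.
Then $t_j$ accepts just~$a^j$, and $c_v$ accepts just $\varepsilon$ and~$a^v$,
each with probability~$1$.
So $\A_C$ has language~$L_G$.

Conversely, take any PA with language~$L_G$ and at most $m+n+2+k$ states.
Fix an accepting path for $a^mba^n$, and name its states as
in~\eqref{eq-path}.
These $m+n+2$ states are distinct, since repeating a cycle would give
infinitely many words of positive probability.
Hence at most $k$ states lie off the path.
Let each state off the path that accepts some~$a^w$ with $w\in V$
\emph{select} one such vertex~$w$.
We show that the at most $k$ selected vertices form a vertex cover.

Consider an edge $E_i=\{u,v\}$.
Summing~\eqref{eq-split} over its three words gives
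\[
 \sum_{q\in S}(\alpha M(a^ib))[q]\cdot
 \bigl(L_q(\varepsilon)+L_q(a^u)+L_q(a^v)\bigr)=\frac32\,.
\]
As $\alpha M(a^ib)$ is stochastic, $a^ib$ reaches a state~$q$ with
$L_q(\varepsilon)+L_q(a^u)+L_q(a^v)>1$.
So $q$ accepts at least two of the words $\varepsilon,a^u,a^v$.
By~\eqref{eq-glue}, the state~$q$ lies off the path:
\begin{itemize}
\item It is not any~$s_j$, because $s_j$ accepts a word containing~$b$, while
      $q$ is reached by~$a^ib$ and no word in~$K$ contains $b$ twice.
\item It is not any~$t_j$, because $t_j$ accepts only one word: it is reached
      by $a^mba^{n-j}$, which is a prefix of only one word in~$K$.
\end{itemize}
Since $q$ accepts $a^u$ or~$a^v$, it has selected some vertex~$w$.
By~\eqref{eq-glue} we have $a^iba^w\in K$, that is, $w\in E_i$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm-hardness}]
The PA~$\A_V$ built from the trivial cover $C=V$ has language~$L_G$, is of the
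stated form, and can be computed in polynomial time.
By Proposition~\ref{prop-cover}, the map $(G,k)\mapsto(\A_V,\ m+n+2+k)$ reduces
vertex cover to PA minimisation.
\qed
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth',
   every state/.style={minimum size=6.5mm,inner sep=1pt}]
\node[state] (s0) at (2,2.8) {$s_0$};
\node[state] (s1) at (5.4,2.8) {$s_1$};
\node[state] (s2) at (8.8,2.8) {$s_2$};
\node[state,accepting] (t0) at (-0.4,0) {$t_0$};
\node[state] (t1) at (2,0) {$t_1$};
\node[state] (t2) at (5.4,0) {$t_2$};
\node[state] (t3) at (8.8,0) {$t_3$};
\node[state,accepting] (c2) at (3.9,1.3) {$c_2$};
\draw[->] (1.1,2.8) -- (s0);
\draw[->] (s0) -- node[above] {$a$} (s1);
\draw[->] (s1) -- node[above] {$a$} (s2);
\draw[->] (s2) -- node[right] {$b$} (t3);
\draw[->] (t3) -- node[below] {$a$} (t2);
\draw[->] (t2) -- node[below] {$a$} (t1);
\draw[->] (t1) -- node[below] {$a$} (t0);
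\draw[->] (s0) -- node[left] {$b$} (t1);
\draw[->] (s0) -- node[above right] {$b$} (c2);
\draw[->] (s1) -- node[below right] {$b$} (c2);
\draw[->] (s1) -- node[above right] {$b$} (t3);
\draw[->] (c2) -- node[below right] {$a$} (t1);
\end{tikzpicture}
\caption{The PA~$\A_C$ for the graph with edges $E_0=\{1,2\}$ and
$E_1=\{2,3\}$ and the cover $C=\{2\}$.
Transitions labelled~$a$ have probability~$1$, and those labelled~$b$ have
probability~$\frac12$.}
\label{fig-example}
\end{figure}

\begin{remark}
Some authors require $\alpha$ and the rows of each transition matrix to sum to
exactly~$1$.
Proposition~\ref{prop-cover} then holds with $m+n+3+k$ states.
In one direction, add a rejecting sink to~$\A_C$.
In the other, $bb$ reaches some state.
That state accepts no word, so it lies off the path and selects no vertex.
\end{remark}

Our proof does not use the hypercube problem, but the same averaging argument
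recovers its hardness as well.
In that problem one is given a finite set $P\subseteq[0,1]^d$ of rational
points and $\ell\in\N$, and asks for a set $Q\subseteq[0,1]^d$ with
$|Q|\le\ell$ whose convex hull contains~$P$.

\begin{proposition}[Kiefer and Wachter~\cite{KW}] \label{prop-cube}
Deciding whether such a set~$Q$ exists is NP-hard, also when the origin belongs
to~$P$.
\end{proposition}
Appendix~\ref{app-cube} gives the new proof.

\subsection{Reduction to the Existential Theory of the Reals}
\label{sub-PSPACE}

Let $\ExThR$ be the problem of deciding whether a Boolean combination of
polynomial equations and inequalities with rational coefficients has a real
solution.
Canny~\cite{Canny} showed that it lies in PSPACE.
As in~\cite{KW}, we express equivalence by polynomial constraints.
Where they use an invariant subspace, we use a sum of squares, which is also a
known device for comparing and analysing automata~\cite{CMR,KMOWW}.

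\begin{proposition} \label{prop-equiv}
Let $\A_i=(S_i,\Sigma,M_i,\alpha_i,\eta_i)$, for $i=1,2$, be PAs.
Put $\gamma:=1/(|\Sigma|+1)$ and
\[
 \alpha:=(\alpha_1,\alpha_2)\,,\qquad
 M(a):=\begin{pmatrix}M_1(a)&0\\0&M_2(a)\end{pmatrix}\,,\qquad
 \eta:=\begin{pmatrix}\eta_1\\-\eta_2\end{pmatrix}\,.
\]
Then $\A_1$ and~$\A_2$ are equivalent if and only if some real matrix~$X$
satisfies
\begin{equation} \label{eq-X}
 X=\eta\eta^T+\gamma\sum_{a\in\Sigma}M(a)XM(a)^T
 \qquad\text{and}\qquad \alpha X\alpha^T=0\,.
\end{equation}
\end{proposition}
We prove this in Appendix~\ref{app-equiv}.
Now consider an instance $(\A_1,n')$ of PA minimisation.
If $n'\ge|S_1|$, the answer is yes.
Otherwise treat the entries of~$X$ and of an $n'$-state automaton~$\A_2$ as
unknowns.
The equations~\eqref{eq-X}, together with the linear inequalities that make
$\A_2$ a PA, form a system of polynomial size.
It is solvable exactly when the answer is yes.
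This gives:

\begin{theorem}[Kiefer and Wachter~\cite{KW}] \label{thm-PSPACE}
PA minimisation has a polynomial-time reduction to $\ExThR$, and therefore
belongs to PSPACE.
\end{theorem}

\section{Conclusions and Open Questions} \label{sec-conclusions}

We have reduced vertex cover directly to the minimisation of acyclic PAs over
two letters.
With one letter the acyclic case is easy.
If $a^r$ is the longest word of positive probability, then $r+1$ states are
necessary by pumping, and a path of $r+1$ states with a suitable final vector
suffices.
We do not know the complexity for one-letter PAs with cycles.

The gap between Theorems~\ref{thm-hardness} and~\ref{thm-PSPACE} remains.
The compendium~\cite{SCM} lists it as open whether PA minimisation is as hard
as $\ExThR$.
Zhao~\cite{Zhao} has recently obtained such hardness for a different problem,
in which the input prescribes finitely many acceptance probabilities for
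several initial distributions.

\appendix
\section{Remaining Proofs of Section~\ref{sec-complexity}}

Neither proof below is needed for Theorem~\ref{thm-hardness}.

\subsection{Proof of Proposition~\ref{prop-cube}} \label{app-cube}

\begin{proof}
Let $G$ and~$k$ be as in Section~\ref{sub-hardness}.
Use coordinates $0,\ldots,n$, and let $U$ consist of the origin and the unit
vectors $e(0),\ldots,e(n)$.
Put $\ell:=n+2+k$ and
\[
 P:=U\cup\bigl\{\tfrac12\bigl(e(0)+e(u)+e(v)\bigr) \bigm|
     \{u,v\}\text{ is an edge of }G\bigr\}\,.
\]
If $C$ is a vertex cover of size at most~$k$, then
$Q:=U\cup\{e(0)+e(v)\mid v\in C\}$ is a solution.

Conversely, let $Q$ be a solution.
It contains~$U$, since corners of the hypercube are extreme points.
Let each point of $Q\setminus U$ that is positive in some coordinate $w\in V$
select one such~$w$.
At most $k$ vertices are selected.
Write the point of an edge $\{u,v\}$ as a convex combination of points of~$Q$
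with positive coefficients.
All these points vanish outside the coordinates $0,u,v$, and one of them has
coordinate sum at least~$\frac32$.
That point is not in~$U$ and is positive at $u$ or~$v$, so it has selected $u$
or~$v$.
Thus the selected vertices form a vertex cover.
\qed
\end{proof}

\subsection{Proof of Proposition~\ref{prop-equiv}} \label{app-equiv}

\begin{proof}
Measure a matrix by the largest absolute value of its entries.
Since $M(a)$ is stochastic, the map $X\mapsto M(a)XM(a)^T$ does not increase
this norm.
As $\gamma|\Sigma|<1$, the right-hand side of the first equation
in~\eqref{eq-X} is a contraction in~$X$.
That equation therefore has a unique solution, and iterating from~$0$ shows it
to be
\[
 X=\sum_{x\in\Sigma^*}\gamma^{|x|}\,M(x)\eta\,(M(x)\eta)^T\,.
\]
For this matrix,
$\alpha X\alpha^T=\sum_{x\in\Sigma^*}\gamma^{|x|}
 \bigl(L_{\A_1}(x)-L_{\A_2}(x)\bigr)^2$,
which vanishes exactly when $\A_1$ and~$\A_2$ are equivalent.
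\qed
\end{proof}

\end{document}
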